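\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\cE{{\mathscr E}}
\def\cO{{\mathscr O}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\br{{\mathbf r}}
\def\fm{{\mathfrak m}}
\def\Mloc{M^{\mathrm{loc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Flatness of linked flag schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

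\begin{abstract}
We extend the Helm--Osserman theorem on linked Grassmannians to flags of every
type, and replace its hypotheses by a necessary and sufficient condition. We
also determine the convex lattice configurations whose linked flag schemes are
all flat and remain so under direct powers. In particular, the linked flag
scheme of a simplex need not be flat.
\end{abstract}
\maketitle

\section{Introduction}

In his construction of moduli of limit linear series, Osserman \cite{Os}
attached a degeneration of the Grassmannian to a chain of rank $d$ vector
bundles with maps $f_i,g_i$ in both directions. He imposed three conditions:
the composites $f_ig_i$ and $g_if_i$ equal a scalar, each pair is exact where
this scalar vanishes, and consecutive maps are transverse. Under these
conditions Helm and Osserman \cite{HO} proved that the degeneration is flat,
with reduced Cohen--Macaulay fibers.

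He and Zhang \cite{HZ1} later defined the linked flag schemes of a convex
configuration of lattices, and asked when they are flat, integral and
Cohen--Macaulay. When flat, they give a moduli interpretation of H\"abich's
Mustafin degenerations \cite{Ha}. Flatness is due to Faltings \cite{Fa} for
projective spaces, and to G\"ortz \cite{Go} for Grassmannians when the
configuration is a simplex. He and Zhang proved all three properties for
Grassmannians of locally linearly independent configurations \cite{HZ1}, and
then of locally weakly independent ones \cite{HZ2}, which include simplices.
We know of no such theorem for flags with more than one step.

Here we treat flags of every type, over any base, and assume only the first of
Osserman's conditions. For chains we obtain a complete answer (Theorem
\ref{chain}). At a point where the scalars vanish, the fiber has the dimension
of the flag variety if and only if there are bases in which
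$$f_i=\diag(\Id_{a_i},0),\qquad g_i=\diag(0,\Id_{b_i}),\qquad
d-1\le a_i+b_i\le d$$
for all $i$. In that case the family is flat near the point, with reduced
Cohen--Macaulay fibers. The criterion does not depend on the type of flag. The
theorem of \cite{HO} is the case of one-step flags with $a_i+b_i=d$ and
$a_1\le a_2\le\cdots$. We deduce this from a result for arbitrary trees
(Theorem \ref{tree}). The calculation behind both identifies the universal
linked flag scheme of length $2$, up to a smooth factor, with an open subset of
one of G\"ortz's local models in rank $2d$ (Theorem \ref{calc}).

As an application, we answer the question of He and Zhang when it is asked for
all types and all direct powers of a configuration at once (Theorem
\ref{convex}). Flatness holds exactly when the configuration contains no
triangle and its endomorphism algebra modulo the uniformizer has dimension
$d^2$. Thus the flatness theorem of \cite{HZ1} extends to all flags. Those of
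\cite{Go} and \cite{HZ2} do not: flatness fails for complete flags on a
triangle in rank $6$ (Proposition \ref{triangle}). We do not give a criterion
for one fixed type on one fixed configuration containing a triangle.

Several of our tools come from earlier work. The passage from one edge to many
by a regular sequence is that of \cite{HO}. The use of a universal family and
of open orbits follows the study of quiver Grassmannians and linear
degenerations in \cite{CR} and \cite{CFFFR}. Deducing reducedness from a
multiplicity-free class is an idea of Brion \cite{Br}, and a related link
between local models and compactified groups appears in \cite{Fa} and
\cite{He}. The counterexample was suggested by the dictionary between nilpotent
operators and graded modules in \cite{KLM}.

\section{Review of linked flag schemes and local models}

We fix our definitions, and recall the results on local models that we need. A
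{\bf type} in rank $d$ is a sequence $\br=(r_1,\dots,r_m)$ with $m\ge1$ and
$0<r_1<\dots<r_m<d$. We write $\Fl$ for the scheme of flags of this type, and
$D=D(\br)$ for its relative dimension.

\begin{defn}
Let $T$ be a finite tree with at least one edge, its edges oriented
arbitrarily. A {\bf linked family} $\cE$ of rank $d$ on $T$ over a scheme $S$
consists of a rank $d$ vector bundle $\cE_i$ for each vertex $i$, and for each
edge $e$ from $i$ to $i'$, maps $f_e:\cE_i\to\cE_{i'}$ and
$g_e:\cE_{i'}\to\cE_i$ whose two composites are multiplication by a function
$s_e$ on $S$. If $T$ is the path $1,\dots,n$, we speak of a {\bf linked chain}
of length $n$, and write $f_i,g_i,s_i$ for the data on the edge from $i$ to
$i+1$.

The {\bf linked flag scheme} $LF_\br(\cE)$ is the closed subscheme of
$\prod_i\Fl(\cE_i)$ on which every $f_e$ and $g_e$ carries each member of the
flag at its source into the corresponding member of the flag at its target.
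\end{defn}

This construction commutes with base change. Homomorphisms of linked families
are collections of maps, one at each vertex, commuting with the $f_e$ and
$g_e$. We write $\cE_z$ for the linked family over the residue field of a point
$z\in S$.

\begin{defn}
The {\bf defect} of an edge $e$ at $z$ is
$\ell_e=d-\rk f_e(z)-\rk g_e(z)$ if $s_e(z)=0$, and $\ell_e=0$ otherwise.
\end{defn}

In these terms, \cite[Thm.~4.1]{HO} concerns $m=1$ and linked chains over an
integral Cohen--Macaulay base, with all $s_i$ equal, all defects zero, and
$\im f_i\cap\ker f_{i+1}=\im g_{i+1}\cap\ker g_i=0$ at every point.

\begin{defn}[\cite{HZ1}]\label{convexdef}
Let $R$ be a DVR with uniformizer $\pi$, fraction field $K$ and residue field
$k$. A {\bf convex configuration} $\Gamma$ is a nonempty set of lattices in
$K^d$ which is a finite union of homothety classes and is closed under
pairwise intersection. The projective $R$-scheme $LF_\br(\Gamma)$ parametrizes
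collections of flags of type $\br$, one in each $L\in\Gamma$, compatible with
all the maps $L\to L'$ given by powers of $\pi$.
\end{defn}

The generic fiber of $LF_\br(\Gamma)$ is $\Fl_K$, and its schematic closure is
the {\bf Mustafin degeneration}. We write $\Gamma^N$ for the convex
configuration $\{L^{\oplus N}:L\in\Gamma\}$ in $K^{dN}$. We write
$\End_k(\Gamma)$ for the algebra of collections of endomorphisms of the spaces
$L/\pi L$ which commute with the reductions of all the above maps. A
{\bf triangle} in $\Gamma$ is a chain
$L_0\subsetneq L_1\subsetneq L_2\subsetneq\pi^{-1}L_0$ of members of $\Gamma$.

\begin{notn}\label{locmod}
Fix integers $0=n_0<n_1<\dots<n_q=n$ and $0<r<n$. Let $\Lambda_j=\ZZ[s]^n$ for
$j\in\ZZ/q$. For $0\le j<q$, let $\varphi_j:\Lambda_j\to\Lambda_{j+1}$ multiply
the coordinates $n_j+1,\dots,n_{j+1}$ by $s$ and fix the others. The
{\bf standard local model} $\Mloc$ is the projective $\ZZ[s]$-scheme of rank
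$r$ subbundles $F_j$ of $\Lambda_j$ with $\varphi_j(F_j)\subseteq F_{j+1}$ for
all $j$.
\end{notn}

\begin{thm}\label{known}
For every prime $p$, the base change of $\Mloc$ under $\ZZ[s]\to\ZZ_p$,
$s\mapsto p$, is flat over $\ZZ_p$, and its special fiber is reduced and
Cohen--Macaulay.
\end{thm}

Flatness and reducedness are the main theorem of G\"ortz \cite{Go}. The
Cohen--Macaulay property is due to He \cite{He} at Iwahori level, and to Haines
and Richarz \cite{HR} at all levels for $p>2$; for all $p$ see \cite{FHLR} or
\cite[Thm.~B]{HSY}.

\section{The main calculation}

We begin with the universal linked chain of length $2$, on which no rank
condition is imposed.

\begin{notn}
Let $\cM$ be the affine $\ZZ[s]$-scheme of pairs $(f,g)$ of $d\times d$
matrices with $fg=gf=s$. Let $\cL\to\cM$ be the linked flag scheme of type
$\br$ of the universal pair.
\end{notn}

\begin{thm}\label{calc}
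The map $\cL\to\Fl$ which records the first flag is a Zariski locally trivial
bundle. Its fiber is isomorphic over $\ZZ[s]$ to an open subscheme of the
standard local model with $n=2d$, $r=d$ and
$(n_j)=(0,r_1,\dots,r_m,d,2d)$. Consequently $\cL$ is flat over $\ZZ[s]$, with
geometrically reduced Cohen--Macaulay fibers.
\end{thm}

\begin{proof}
Write $f:Q\to Q'$ and $g:Q'\to Q$. Let $W_j\subset Q$ be spanned by the first
$r_j$ basis vectors, and $C_j$ by the others. The map $\cL\to\Fl$ is
equivariant for $\GL(Q)$, which does not change $s$, and $\GL(Q)\to\Fl$ has
local sections. So the map is locally trivial, and its fiber parametrizes
$(f,g)$ together with a flag $W'_\bullet$ in $Q'$ such that
\begin{equation}\label{fiber}
fg=gf=s,\qquad f(W_j)\subseteq W_j',\qquad g(W'_j)\subseteq W_j.
\end{equation}

Identify each of $\Lambda_0,\dots,\Lambda_{m+1}$ with $Q\oplus Q'$. Consider
the open subscheme of $\Mloc$ on which $F_0$ and $F_{m+1}$ are graphs:
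$$F_0=\{(q,fq):q\in Q\},\qquad F_{m+1}=\{(gq',q'):q'\in Q'\}.$$
The maps $\Lambda_0\to\Lambda_{m+1}\to\Lambda_0$ are $\diag(s,1)$ and
$\diag(1,s)$, so compatibility of these two subbundles says that $gf=fg=s$.
For $1\le j\le m$, write elements of $Q\oplus Q'$ as
$(w,c,q')\in W_j\oplus C_j\oplus Q'$. The maps $\Lambda_0\to\Lambda_j$ and
$\Lambda_j\to\Lambda_{m+1}$ are then $\diag(s,1,1)$ and $\diag(1,s,1)$. Thus
$F_j$ contains $G_j=\{(0,c,fc):c\in C_j\}$, and $F_j=G_j\oplus H_j$, where
$H_j$ is the kernel of $F_j\to C_j$.

The map to $\Lambda_{m+1}$ fixes $H_j$ pointwise, so $H_j$ is a rank $r_j$
subbundle of $F_{m+1}$. Hence
$$H_j=\{(gq',0,q'):q'\in W_j'\}$$
for a unique rank $r_j$ subbundle $W'_j$ of $Q'$, and $g(W'_j)\subseteq W_j$.
For $w\in W_j$ we have $(sw,0,fw)\in H_j$, so $f(W_j)\subseteq W'_j$. As
$\varphi_j$ fixes $H_j$ pointwise, we also have $W'_j\subseteq W'_{j+1}$ for
$j<m$.

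Conversely, given data satisfying \eqref{fiber}, these formulas define rank $d$
subbundles $F_j=G_j\oplus H_j$, each containing the image of $F_0$. Since
$G_j$ lies in the image of $F_0$, and $\varphi_j(H_j)=H_j\subseteq F_{j+1}$, we
obtain a point of $\Mloc$. The two constructions are mutually inverse over any
base ring.

It remains to pass from Theorem \ref{known} to a statement over $\ZZ[s]$. Where
$s$ is invertible, $\Mloc$ is a Grassmannian, and its fibers have a single
Hilbert polynomial. By flatness over $\ZZ_p$, the fiber over the prime $(p,s)$
has the same polynomial. By generic flatness of the locus $s=0$ over $\ZZ$, so
does the fiber over $(s)$. Therefore $\Mloc$ is flat over $\ZZ[s]$
\cite[III.9.9]{Hart}. The set of primes with geometrically reduced
Cohen--Macaulay fiber is open \cite[IV, 12.2.1 and 12.2.4]{EGA}. It contains
the locus $s\ne0$ and every $(p,s)$, so it is everything.
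\end{proof}

To study the fibers of $\cL\to\cM$, we need some linear algebra. The next lemma
also follows from the classification of string modules \cite{BR}.

\begin{lem}\label{split}
A linked chain $E$ over a field is a direct sum $M_1\oplus\dots\oplus M_d$ of
linked chains of rank $1$.
\end{lem}

\begin{proof}
We show by induction on the length $n$ that the decomposition may be chosen
adapted to any given complete flag $\Phi_\bullet$ in $E_n$. This is clear for a
single vector space. Put $f=f_{n-1}$ and $g=g_{n-1}$. If $s_{n-1}\ne0$, we
transport the flag by the isomorphism $f$.

Otherwise $\im g\subseteq\ker f$, so the spaces $g(\Phi_j)$ and
$f^{-1}(\Phi_j)$ are all members of one complete flag in $E_{n-1}$. Decompose
the shorter chain compatibly with that flag, and let $e_1,\dots,e_d$ be a
corresponding basis of $E_{n-1}$. We define $e'_a\in E_n$ as follows:
\begin{itemize}
\item if $e_a\notin\ker f$, then $e'_a=f(e_a)$;
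\item if $e_a\in\im g$, then $e'_a$ is a preimage of $e_a$ under $g$, lying in
the first $\Phi_j$ for which $e_a\in g(\Phi_j)$;
\item the remaining $d-\rk f-\rk g$ vectors $e'_a$ are chosen in $\ker g$, so
that for each $j$ those in $\Phi_j$ give a basis of
$(\Phi_j\cap\ker g)/(\Phi_j\cap\im f)$.
\end{itemize}
The $e'_a$ lying in $\Phi_j$ span each graded piece of the filtration
$\Phi_j\cap\im f\subseteq\Phi_j\cap\ker g\subseteq\Phi_j$. So the $e'_a$ form a
basis adapted to $\Phi_\bullet$. By construction $f(e_a)\in\{e'_a,0\}$ and
$g(e'_a)\in\{e_a,0\}$.
\end{proof}

Given such a decomposition, put $w_i(a)=1$ if $f_i$ is nonzero on $M_a$, put
$w_i(a)=2$ if both $f_i$ and $g_i$ vanish on $M_a$, and put $w_i(a)=3$
otherwise. Choosing bases of the $M_a$ from left to right, we may assume that
$f_i$ acts on $M_a$ by $1$ when $w_i(a)=1$, and that $g_i$ acts by $1$ when
$w_i(a)=3$. A homomorphism $M_a\to M_b$ is then a sequence of scalars
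$c_1,\dots,c_n$, on which the $i$th edge imposes
\begin{equation}\label{hom}
\begin{cases}
c_{i+1}=0 & \text{if } w_i(a)<w_i(b),\\
c_i=0 & \text{if } w_i(a)>w_i(b),\\
c_i=c_{i+1} & \text{if } w_i(a)=w_i(b)\ne2,\\
\text{no condition} & \text{if } w_i(a)=w_i(b)=2.
\end{cases}
\end{equation}
In particular $\Hom(M_a,M_b)$ is never zero. Also, for a chain of length $2$
and defect $\ell$ we find
\begin{equation}\label{endedge}
\dim\End(E)=d^2+\ell^2.
\end{equation}

\begin{lem}\label{excess}
Let $E$ be a linked family over a field, and $\br$ any type.
\begin{enumerate}
\item If $E=\bigoplus_aM_a$ is a chain, decomposed as above, and
$\dim\Hom(M_a,M_b)\ge2$ for some $a\ne b$, then $\dim LF_\br(E)>D$.
\item On any tree, $\dim LF_\br(E)\ge D$, and the inequality is strict if some
edge has defect at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take the field to be algebraically closed. For (1), renumber so that the
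given pair is $(1,d)$. There are $D$ pairs $(a,b)$ with $a\le r_j<b$ for some
$j$, and $(1,d)$ is one of them. Summing over these pairs, consider the
automorphisms $1+\sum\phi_{ab}$ of $E$, with $\phi_{ab}\in\Hom(M_a,M_b)$. They
carry the linked flag $(M_1\oplus\dots\oplus M_{r_j})_j$ to pairwise distinct
linked flags, and they form an affine space of dimension greater than $D$.

For (2), we claim that a flag $V$ at one end of an edge is linked to some flag
at the other end. By symmetry suppose $V$ is at the source of $f$. If $s\ne0$,
take $f(V)$. If $s=0$, diagonalize $(f,g)$ as above, and deform the diagonal
entries $(1,0)$, $(0,0)$, $(0,1)$ to $(1,t^2)$, $(t,t)$, $(t^2,1)$
respectively. For $t\neq0$ the flags $V$ and $f_t(V)$ are linked by
$(f_t,g_t)$, so the limit of $f_t(V)$ at $t=0$ is linked to $V$ by $(f,g)$.

Since $T$ is a tree, it follows that $LF_\br(E)$ surjects onto the flag variety
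of any vertex and onto the linked flag scheme of any edge. If an edge has
defect at least $2$, then (1) applies to that edge by \eqref{hom}.
\end{proof}

\begin{thm}\label{edge}
Let $\cE$ be a linked chain of length $2$ over a scheme $S$, of defect at most
$1$ everywhere. Then $LF_\br(\cE)$ is flat over $S$, with geometrically reduced
Cohen--Macaulay fibers of pure dimension $D$.
\end{thm}

\begin{proof}
For $1\le c\le d$, consider the pair
\begin{equation}\label{slice}
f=\diag(\Id_{c-1},x,s\Id_{d-c}),\qquad g=\diag(s\Id_{c-1},y,\Id_{d-c}),\qquad
s=xy
\end{equation}
over $\ZZ[x,y]$. Changing the two bases gives a morphism
$\psi_c:\GL_d\times\GL_d\times\AA^2\to\cM$. By Lemma \ref{split}, every point
of defect at most $1$ is in the image of some $\psi_c$.

We first check that $\psi_c$ is smooth. Let $(f,g)$ be a point of $\cM$ over a
local ring, which has the form \eqref{slice} modulo a nilpotent ideal in given
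bases $(e_i)$, $(e_i')$. We must lift the bases so that it has this form
exactly. Let $a$ run over indices less than $c$, and $b$ over those greater
than $c$. Lift $e_a,e_c,e'_c,e'_b$ arbitrarily, and put $e'_a=f(e_a)$ and
$e_b=g(e'_b)$. Then $g(e'_a)=se_a$ and $f(e_b)=se'_b$. Next modify $e_c$ by a
combination of the $e_a$, and $e'_c$ by a combination of the $e'_b$, with
coefficients in the ideal, to arrange that
$$f(e_c)=xe'_c+\sum q_be'_b,\qquad g(e'_c)=ye_c+\sum p_ae_a.$$
Now $gf(e_c)=se_c$ gives $q_b=0$ and $xy=s$, and then $fg(e'_c)=se'_c$ gives
$p_a=0$. This proves smoothness. By descent and base change, it suffices to
prove the theorem for the linked flag scheme $X\to\AA^2_\ZZ$ of \eqref{slice}.

The pullback of $\cL$ under $\psi_c$ is $\GL_d\times\GL_d\times X$. So by
Theorem \ref{calc}, $X$ is flat over $\ZZ[s]$ with geometrically reduced
Cohen--Macaulay fibers. Let $k$ be an algebraically closed field. Then $X_k$ is
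Cohen--Macaulay, and its open subset $xy\ne0$ is dense and isomorphic to
$\Fl_k\times\mathbb G_m^2$. Thus $X_k$ is irreducible of dimension $D+2$, and
the divisor $xy=0$ is reduced of pure dimension $D+1$.

At a generic point of this divisor, $xy$ generates the maximal ideal of the
local ring of $X_k$, so $x$ and $y$ cannot both vanish. Hence the fiber of
$X_k$ over $(0,0)$ has dimension at most $D$. The fibers over the points
$(x,0)$ with $x\ne0$ are isomorphic to one another and lie in the divisor, so
they too have dimension at most $D$. The same holds on the other axis. By
\cite[Thm.~23.1]{Ma}, $X_k$ is flat over $\AA^2_k$, and its fibers are then
Cohen--Macaulay of pure dimension $D$. As $X$ is flat over $\ZZ$, the fiberwise
criterion \cite[IV, 11.3.10]{EGA} shows that $X$ is flat over $\AA^2_\ZZ$.

Finally, the fiber of $X_k$ over $(1,1)$ is the diagonal of
$\Fl_k\times\Fl_k$, so every fiber is rationally equivalent to the diagonal. By
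duality of Schubert classes, the class of the diagonal has only the
coefficients $0$ and $1$ in the basis of products of Schubert classes. The
class of any subvariety is a nonzero combination of this basis with nonnegative
integer coefficients. Hence every component of every fiber has multiplicity
one. Being Cohen--Macaulay, the fibers are reduced.
\end{proof}

\section{Conclusion of the main theorems}

We can now pass from one edge to an arbitrary tree.

\begin{thm}\label{tree}
Let $\cE$ be a linked family on a tree over a scheme $S$, let $z\in S$, and let
$\br$ be a type.
\begin{enumerate}
\item If $\dim LF_\br(\cE_z)=D$, then over a neighborhood of $z$ the scheme
$LF_\br(\cE)$ is flat, with Cohen--Macaulay fibers of pure dimension $D$.
\item If $LF_\br(\cE)$ is flat over a neighborhood of $z$, and $z$ is a
specialization of a point at which no $s_e$ vanishes, then
$\dim LF_\br(\cE_z)=D$.
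\item Suppose all defects $\ell_e$ at $z$ are at most $1$. Then
$$\dim\End(\cE_z)\ge d^2+\sum_e\ell_e.$$
If equality holds, then $\dim LF_\br(\cE_z)=D$, and the fibers over a
neighborhood of $z$ are geometrically reduced.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n$ be the number of edges. Locally the family is pulled back from
$\cM^n$, so we may assume in (1) and (3) that $S$ is Noetherian, and throughout
that the bundles are trivial.

For (1), by semicontinuity and Lemma \ref{excess} we may shrink $S$ so that all
fibers have dimension $D$ and all defects are at most $1$. Let
$P\subseteq\Fl_S^{2n}$ be the product over $S$ of the linked flag schemes of
the edges. By Theorem \ref{edge} it is flat, with Cohen--Macaulay fibers of
pure dimension $nD$. Now $LF_\br(\cE)$ is the intersection of $P$ with a
diagonal $\Fl_S^{n+1}\subseteq\Fl_S^{2n}$, so it is locally defined in $P$ by
$(n-1)D$ equations. These lower the dimension of each fiber by $(n-1)D$, and
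therefore form a regular sequence on it. So the fibers of $LF_\br(\cE)$ are
Cohen--Macaulay of pure dimension $D$, and flatness follows from
\cite[Cor.\ to Thm.~22.5]{Ma}.

For (2), the fiber is a flag variety wherever no $s_e$ vanishes, and the
Hilbert polynomial is locally constant in a flat projective family.

For (3), work over an algebraic closure of the residue field of $z$. Let
$O_e\subset\cM$ be the orbit of $(f_e(z),g_e(z))$ under $\GL_d\times\GL_d$. By
\eqref{endedge} it is a smooth variety of dimension $d^2-\ell_e$. The group
$G=\GL_d^{n+1}$ acts on $O=\prod_eO_e$. The stabilizer of $\cE_z$ is the group
of units of $\End(\cE_z)$, and is smooth. Comparing the dimension of the orbit
with that of $O$ gives
$$(n+1)d^2-\dim\End(\cE_z)\le nd^2-\sum_e\ell_e,$$
which is the asserted inequality. If equality holds, the orbit is open, so the
orbit map $G\to O$ is smooth.

Let $Y_e\subseteq O_e$ be the closed subscheme of pairs linking the two
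standard flags. The linked flag scheme of the tautological pair over $O_e$ is
reduced of pure dimension $\dim O_e+D$, by Theorem \ref{edge}. By equivariance
it is a locally trivial bundle over $\Fl^2$ with fiber $Y_e$. Thus $Y_e$ is
reduced of pure dimension $\dim O_e-D$. In the same way, the linked flag scheme
of the tautological family over $O$ is a locally trivial bundle over
$\Fl^{n+1}$ with fiber $\prod_eY_e$. It is therefore reduced of pure dimension
$\dim O+D$. Its pullback under the smooth map $G\to O$ is
$G\times LF_\br(\cE_z)$. We conclude that the geometric fiber at $z$ is reduced
of pure dimension $D$. By (1) and \cite[IV, 12.2.4]{EGA}, the nearby fibers are
geometrically reduced as well.
\end{proof}

For chains, the sufficient condition in (3) turns out to be necessary, and we
obtain the optimal form of \cite[Thm.~4.1]{HO}.

\begin{thm}\label{chain}
Let $\cE$ be a linked chain of rank $d\ge2$ over a scheme $S$, and let
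$z\in S$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some type $\br$, we have $\dim LF_\br(\cE_z)=D(\br)$.
\item[(b)] The spaces $\cE_{i,z}$ have bases in which $f_i=\Id$ whenever
$s_i(z)\ne0$, and
$$f_i=\diag(\Id_{a_i},0),\qquad g_i=\diag(0,\Id_{b_i}),\qquad
d-1\le a_i+b_i\le d$$
whenever $s_i(z)=0$.
\item[(c)] For every type $\br$, the scheme $LF_\br(\cE)$ is flat over a
neighborhood of $z$, with geometrically reduced Cohen--Macaulay fibers of pure
dimension $D(\br)$.
\end{enumerate}
If $z$ is a specialization of a point at which no $s_i$ vanishes, these are
also equivalent to flatness of $LF_\br(\cE)$ over a neighborhood of $z$ for any
one type.
\end{thm}

\begin{proof}
Clearly (c) implies (a). Assume (a), and decompose $\cE_z=\bigoplus M_a$ by
Lemma \ref{split}. By Lemma \ref{excess}, all defects are at most $1$, and
$\dim\Hom(M_a,M_b)=1$ for $a\ne b$.

We claim that for fixed $a,b$, the differences $w_i(a)-w_i(b)$ do not take both
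signs. Otherwise, after possibly exchanging $a$ and $b$, there are $i<j$ such
that the difference is negative at $i$, positive at $j$, and zero in between.
The corresponding conditions \eqref{hom} read
$$0=c_{i+1}=\dots=c_j=0,$$
and are linearly dependent. Thus $\dim\Hom(M_a,M_b)\ge2$, which proves the
claim. Now number the summands in lexicographic order of the sequences
$(w_1(a),w_2(a),\dots)$. By the claim, each $w_i$ is then a nondecreasing
function of $a$. This gives (b).

Assume (b), and decompose $\cE_z$ by the given bases, so that each $w_i$ is
nondecreasing and takes the value $2$ at most once. For $a<b$, each edge
imposes either $c_{i+1}=0$ or $c_{i+1}=c_i$, so $\dim\Hom(M_a,M_b)=1$. The case
$a>b$ is symmetric. Finally, $\dim\End(M_a)$ is one more than the number of $i$
with $w_i(a)=2$. Summing gives $\dim\End(\cE_z)=d^2+\sum_i\ell_i$, and (c)
follows from Theorem \ref{tree}(1) and (3). The last assertion follows from
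Theorem \ref{tree}(2).
\end{proof}

\begin{rem}
Under the hypotheses of \cite{HO}, the value $w_i(a)=2$ does not occur, and
$w_i(a)=1$ implies $w_{i+1}(a)=1$. So (b) holds, with $a_i+b_i=d$ and
$a_1\le a_2\le\cdots$. In general, if (b) holds at every point of a locally
Noetherian $S$, then $LF_\br(\cE)$ is reduced when $S$ is, and Cohen--Macaulay
when $S$ is \cite[\S23]{Ma}.
\end{rem}

We next apply Theorem \ref{tree} to lattice configurations, in the notation of
Definition \ref{convexdef}. The two auxiliary results used in the proof are
established afterwards.

\begin{thm}\label{convex}
For a convex configuration $\Gamma$ in $K^d$, the following are equivalent.
\begin{enumerate}
\item[(a)] $LF_\br(\Gamma^N)$ is flat over $R$ for every $N\ge1$ and every type
$\br$ in rank $dN$.
\item[(b)] The generic fiber is dense in each of these schemes.
\item[(c)] $\Gamma$ contains no triangle, and $\dim\End_k(\Gamma)=d^2$.
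\end{enumerate}
When they hold, each $LF_\br(\Gamma^N)$ equals the Mustafin degeneration, and
is integral, normal and Cohen--Macaulay, with geometrically reduced special
fiber.
\end{thm}

\begin{proof}
The case of a single homothety class is trivial, and (a) always implies (b).
Assume (b). By Proposition \ref{triangle} below, $\Gamma$ has no triangle. By
Lemma \ref{notri} it is then described by a linked family on a tree with all
defects zero, so $\dim\End_k(\Gamma)\ge d^2$ by Theorem \ref{tree}(3). Taking
graphs embeds the affine space $\End_k(\Gamma)$ in the special fiber of
$LF_{(d)}(\Gamma^2)$. By (b), this fiber has the dimension of the generic
fiber, which is $d^2$. This proves (c).

Assume (c). Then $\Gamma^N$ has no triangle, and $\End_k(\Gamma^N)$ is the
algebra of $N\times N$ matrices over $\End_k(\Gamma)$, of dimension $(dN)^2$.
By Lemma \ref{notri} and Theorem \ref{tree}, $LF_\br(\Gamma^N)$ is flat with
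geometrically reduced Cohen--Macaulay fibers. It is therefore Cohen--Macaulay,
and is the schematic closure of its generic fiber, which is smooth and
integral. Since the special fiber is reduced, the scheme is regular in
codimension one, and hence normal.
\end{proof}

\begin{rem}
Condition (c) holds if $\Gamma$ is locally linearly independent \cite{HZ1},
that is, if in each $L/\pi L$ the images of the members of $\Gamma$ strictly
between $\pi L$ and $L$ are linearly independent. Indeed there is then no
triangle. Let $E$ be the reduction of the family of Lemma \ref{notri}, and let
$U_i\subseteq E_i$ be a complement to the sum of these images. Since
$\rk f_e+\rk g_e=d$ on each edge, $\sum_i\dim U_i=d$. Let $P_i$ be the rank $1$
family in which the maps pointing away from $i$ are $1$ and the others are $0$,
so that $\Hom(P_i,E)=E_i$. The map $\bigoplus P_i\otimes U_i\to E$ is
surjective, because all long composites of the $f_e,g_e$ vanish. It is
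bijective by rank, and so $\dim\End(E)=d^2$.

Condition (c) is strictly more general. Take $d=2h$, and let $\Gamma$ consist
of the classes of $L$ and of the preimages of three pairwise complementary
subspaces of $L/\pi L$. The endomorphisms of $L/\pi L$ preserving the three
subspaces form a space of dimension $h^2$, and each extends to each of the
three other vertices in an $h^2$-dimensional family. The total is $4h^2=d^2$.
\end{rem}

Two homothety classes are {\bf adjacent} if they have representatives with
$\pi L\subsetneq L'\subsetneq L$.

\begin{lem}\label{notri}
If $\Gamma$ has no triangle, then the adjacency graph of its classes is a tree.
The maps $L'\hookrightarrow L$ and $\pi:L\to L'$ define a linked family $\cE$
on this tree, with all $s_e=\pi$ and all defects zero, such that
$LF_\br(\Gamma)=LF_\br(\cE)$ and $\End_k(\Gamma)=\End(\cE\otimes k)$.
\end{lem}

\begin{proof}
Any inclusion $L'\subseteq L$ in $\Gamma$ factors through the lattices
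$L^{(i)}=L\cap\pi^{-i}L'$, $i\ge0$, which belong to $\Gamma$ and satisfy
$\pi L^{(i+1)}\subseteq L^{(i)}\subseteq L^{(i+1)}$. So the graph is connected,
and compatibility with the maps along edges implies compatibility with all the
maps. The reductions of the two maps along an edge have ranks $\dim L'/\pi L$
and $\dim L/L'$, whose sum is $d$.

It remains to exclude cycles. Fix a lattice $\Lambda$, and represent each class
by its smallest member containing $\Lambda$. In a cycle, choose $L$ with
$L/\Lambda$ of maximal length, and let $L'\ne L''$ be its neighbors in the
cycle. The members of two adjacent classes are totally ordered by inclusion,
and $\Lambda\not\subseteq\pi L$. So $L'$ and $L''$ lie strictly between $\pi L$
and $L$. Their intersection contains $\Lambda$, so it strictly contains
$\pi L$, and it is strictly contained in one of them. This produces a triangle.
\end{proof}

\begin{prop}\label{triangle}
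If $\Gamma$ contains a triangle, then the generic fiber of
$LF_{(1,2,\dots,6)}(\Gamma^{6d})$ is not dense. The same is true of the scheme
of complete linked flags on the three classes of a triangle in $K^6$ whose
successive quotients all have length $2$.
\end{prop}

\begin{proof}
Extend the triangle to a chain $(L_i)_{i\in\ZZ}$ with $L_{i+3}=\pi^{-1}L_i$.
Identifying $L_{i+3}$ with $L_i$ through $\pi$, we regard such a chain as a
$\ZZ/3$-graded module over $R[u]/(u^3-\pi)$, where $u$ has degree $1$ and acts
by the inclusions. Linked flags on the triangle are flags of graded submodules.
For the stated triangle in $K^6$, the module is free with two generators in
each degree, so the flag $V^\bullet$ of Lemma \ref{nolift} below defines a
$k$-point. If this point were in the closure of the generic fiber, it would
lift to a complete DVR dominating $R$ \cite[II, 7.1.9]{EGA}, contrary to that
lemma.

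In general, for $L\in\Gamma$ put $\rho(L)=\max\{i:L_i\subseteq L\}$. This
function preserves order, $\rho(L_i)=i$, and $\rho(\pi^{-1}L)=\rho(L)+3$. For
$c=0,1,2$, let $x_c\in(K^d)^d$ be a tuple forming a basis of $L_c$. For
$\lambda\in K^\times$, the lattice $\lambda L_c$ is one of the $L_i$, so
$$\lambda x_c\in L^{\oplus d}\iff\lambda L_c\subseteq L\iff
\lambda L_c\subseteq L_{\rho(L)}.$$
Let $U\subset(K^d)^{6d}$ be the external direct sum of two copies of each line
$Kx_c$, and put $U_i=U\cap L_i^{\oplus6d}$. The chain $(U_i)$ is a free graded
module with two generators in each degree, so we may view $V^\bullet$ as a flag
in its reduction. Moreover $U\cap L^{\oplus6d}=U_{\rho(L)}$, so
$U_{\rho(L)}\otimes k$ is a subspace of $L^{\oplus 6d}\otimes k$. Assigning to
$L^{\oplus6d}$ the flag $V^5_{\rho(L)}\subset\dots\subset V^0_{\rho(L)}$ thus
defines a $k$-point of $LF_{(1,\dots,6)}(\Gamma^{6d})$. A lift of this point,
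restricted to the triangle, would again contradict Lemma \ref{nolift}.
\end{proof}

\begin{lem}\label{nolift}
Let $E$ be the free $\ZZ/3$-graded $k[u]/(u^3)$-module with two generators in
each degree. There is a flag $E=V^0\supset\dots\supset V^6=0$ of graded
submodules, with $\dim V^j_i=6-j$, having the following property. For no
complete DVR $R'$ dominating $R$, with residue field $k'$, is
$V^\bullet\otimes k'$ the reduction of a flag
$\tilde V^0\supset\dots\supset\tilde V^6=0$ of graded
$R'[u]/(u^3-\pi)$-modules with every $\tilde V^j_i/\tilde V^{j+1}_i$ free of
rank $1$ over $R'$.
\end{lem}

\begin{proof}
For an $R$-algebra $B$, let
$$A_B=B[[t]][u,v]/(u^3-t-\pi,\ v^6-t),$$
graded by $\ZZ/3\times\ZZ/6$ with $\deg u=(1,0)$ and $\deg v=(0,1)$. Each
homogeneous piece is free of rank $1$ over $B[[t]]$. We will construct the flag
from a graded $A_k$-module $\Theta$, show that a lift of the flag gives a lift
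of $\Theta$, and show that $\Theta$ does not lift.

Call $2i+j\in\ZZ/6$ the level of the degree $(i,j)$. Let $\Theta$ have one
basis vector $e_\gamma$ over $k$ in each degree $\gamma$, with $t\Theta=0$ and
$$ve_\gamma=\begin{cases}e_{\gamma+(0,1)}&\text{in levels }0,1,3,4,\\
0&\text{in levels }2,5,\end{cases}\qquad
ue_\gamma=\begin{cases}e_{\gamma+(1,0)}&\text{in level }0,\\
0&\text{otherwise.}\end{cases}$$
The operators $uv$, $vu$, $u^3$ and $v^6$ all vanish, so $\Theta$ is an
$A_k$-module. It is generated in levels $0$ and $3$, that is, in the six
degrees $(j,j)$ with $j\in\ZZ/6$. Let $P$ be the free graded $A_k$-module with
one generator in each of these degrees, and let $F$ be the kernel of
$P\to\Theta$.

Both $u$ and $v$ are injective on $P$, and $F$ has codimension $1$ in $P$ in
every degree. Hence for all $\gamma$,
$$\dim(F/vF)_\gamma=\dim(P/vP)_\gamma=1,\qquad
\dim(F/uF)_\gamma=\dim(P/uP)_\gamma=2.$$
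Write $F_j=\bigoplus_iF_{(i,j)}$. Then $F_0$ is a finite torsion-free
$\ZZ/3$-graded $k[[u]]$-module, so it is free with two generators in each
degree. We take $E=F_0/tF_0$ and $V^j=v^jF_{-j}/tF_0$. These have the required
dimensions. The construction commutes with extension of $k$, so in what follows
we may assume $k'=k$.

Suppose that $\tilde V^\bullet$ is a lift over $R'$, with maximal ideal $\fm$.
Choose a homogeneous basis of $F_0$, and lift its image in $E$ to homogeneous
elements of $\tilde V^0$. By Nakayama's lemma and a count of ranks, these form
a basis over $R'[u]/(u^3-\pi)$. We thus get a free graded module $H$ over
$R'[[t]][u]/(u^3-t-\pi)$, with compatible identifications $H/tH=\tilde V^0$ and
$H/\fm H=F_0$. For $0\le j\le5$, let $\tilde F_{-j}\subseteq H$ be the preimage
of $\tilde V^j$. Let $v$ act by the inclusions
$\tilde F_{-j}\subset\tilde F_{-j+1}$ for $1\le j\le5$, and by
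$t:\tilde F_0\to\tilde F_{-5}$. This makes $\tilde F=\bigoplus\tilde F_{-j}$ a
graded $A_{R'}$-module. In each degree, $\tilde F_{-j}$ has an $R'[[t]]$-basis
obtained from a basis of $H$ adapted to the flag by multiplying $j$ of its
members by $t$. So the homogeneous pieces of $\tilde F$ are free of rank $6$,
and $\tilde F/\fm\tilde F\cong F$.

Taking the coefficient of $u^2v^5$ in a product is a perfect $B[[t]]$-bilinear
pairing on $A_B$. Therefore graded homomorphisms from a graded $A_B$-module to
the free module on one generator of degree $\gamma$ correspond to
$B[[t]]$-linear forms on its piece of degree $\gamma+(2,5)$. Linear forms on
free modules lift, so $F\to P$ lifts to a graded homomorphism
$\tilde F\to\tilde P$, where $\tilde P$ is the free $A_{R'}$-module lifting
$P$. Its cokernel $\tilde\Theta$ reduces to $\Theta$. Each
$\tilde\Theta_\gamma$ is cyclic and is the cokernel of a square matrix over the
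local ring $R'[[t]]$. It is thus isomorphic to $R'[[t]]/(\delta)$, where
$\delta$ has order $1$ in $t$ modulo $\fm$. By Weierstrass preparation,
$\tilde\Theta_\gamma$ is free of rank $1$ over $R'$. Let $\tau_\gamma\in R'$ be
the scalar by which $t$ acts on it.

Fix $\epsilon\in\{0,3\}$. For $n\in\ZZ/3$, let $\tilde e_n$ be a homogeneous
lift of the vector $e_{(n,\epsilon-2n)}$, which has level $\epsilon$. The
elements $u\tilde e_n$ and $v^2\tilde e_{n+1}$ have the same degree, and the
second generates $\tilde\Theta$ in that degree. So
$u\tilde e_n=c_nv^2\tilde e_{n+1}$ with $c_n\in R'$. Putting
$\lambda_\epsilon=c_0c_1c_2$, we get
$u^3\tilde e_0=\lambda_\epsilon v^6\tilde e_0$. By the definition of $\Theta$,
we have $\lambda_0\equiv1$ and $\lambda_3\equiv0$ modulo $\fm$. The relation
$u^3-v^6=\pi$ now gives
$$(\lambda_0-1)\tau_{(0,0)}=\pi=(\lambda_3-1)\tau_{(0,3)}.$$
In particular $\tau_{(0,0)}\ne0$. Since $v^6=t$, the map
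$v^3:\tilde\Theta_{(0,0)}\to\tilde\Theta_{(0,3)}$ is nonzero. It commutes with
$t$, so $\tau_{(0,0)}=\tau_{(0,3)}$. This forces $\lambda_0=\lambda_3$, a
contradiction.
\end{proof}

\end{document}
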